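# Loop spaces of (n−1)-connected (2n+1)-dimensional Poincaré complexes: an integral classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we classify the loop spaces of $(n-1)$-connected $(2n+1)$-dimensional Poincaré complexes up to integral homotopy equivalence, apart from one explicit family whose 2-torsion is $\mathbb Z/2$. Homology is not a complete invariant. A complete invariant consists of $H_n$ and at most two parities of the linking form.

## 1. Introduction

Fix $n\ge 2$. Let $\mathcal P_n$ be the class of finite $(n-1)$-connected Poincaré complexes of dimension $2n+1$. For $M\in\mathcal P_n$ put $G=H_n(M;\mathbb Z)$.

### Known results

* Beben and Wu [BW] proved that for odd $n\ge5$ the group $G$ determines $\Omega M$ at each odd prime, and integrally if $G$ is finite of odd order.
* Huang and Theriault [HT] extended the integral statement to $n=3$. They also found decompositions in some cases with 2-torsion.
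* Infinite $G$ was treated by Basu [Ba] and by Beben and Theriault [BT]. In that case $G$ determines $\Omega M$. The later generalizations [ST, H, BCHST] need non-torsion homology in an intermediate degree.
* Theriault [T, §7] decomposed $\Omega M$ when $G=(\mathbb Z/p^r)^k$, $p$ is odd, and the top cell is attached by a sum of Whitehead products.

To my knowledge, the classification for finite $G$ was open when $n$ is even, and when $G$ has even order.

### New results

For finite $G$, let $\lambda$ be the linking form on $H^{n+1}(M;\mathbb Z)\cong G$. It is nonsingular and $(-1)^{n+1}$-symmetric. For $s\ge1$ put $t_s(M)=1$ if there is a $y$ with $2^sy=0$ such that $\lambda(y,y)$ has order $2^s$. Otherwise put $t_s(M)=0$.

Define a set $S=S(n,G)$ as follows. It is empty if $G$ is infinite or has odd order. Otherwise let $2^r$ be the exponent of the 2-primary part $G_{(2)}$, and put
$$
S=\begin{cases}\{1,2\}& \text{if } r=2 \text{ and } n\equiv1 \pmod 4,\\ \emptyset& \text{if } n=3,\ r\ge3,\ \text{ or } n=7,\ r\ge4,\\ \{r\}&\text{otherwise.}\end{cases}
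$$

Call $M$ *exceptional* if $n$ is odd, $G$ is finite with $G_{(2)}=\mathbb Z/2$, and every map $M\to S^{n+1}$ is zero in reduced mod 2 cohomology.

**Theorem A.** *Let $M,M'\in\mathcal P_n$, with groups $G,G'$.*

1. *For an odd prime $p$, the spaces $\Omega M$ and $\Omega M'$ are $p$-locally equivalent if and only if $G_{(p)}\cong G'_{(p)}$.*
2. *If neither complex is exceptional, then $\Omega M\simeq\Omega M'$ if and only if $G\cong G'$ and $t_s(M)=t_s(M')$ for all $s\in S(n,G)$.*

I do not settle the exceptional case at the prime 2. A closed smooth manifold is never exceptional if $n\not\equiv1\pmod 8$, or if it is stably parallelizable. Indeed, for such a manifold with $n$ odd, the element of order 2 is represented by an embedded sphere with trivial normal bundle. The Pontryagin–Thom collapse then gives the required map to $S^{n+1}$.

**Corollary B.**

1. *For even $n\ge4$, the group $G$ determines $\Omega M$, with no restriction on torsion.*
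2. *For $n=2$, the group $G$ determines $\Omega M$ unless $G$ is finite and $G_{(2)}$ has exponent 2. In that case $(G,t_1)$ is a complete invariant.*
3. *For closed smooth 2-connected 7-manifolds, $G$ determines $\Omega M$ unless $G$ is finite and $G_{(2)}$ has exponent $2^r\in\{2,4\}$. In that case $(G,t_r)$ is a complete invariant.*
4. *For $n\equiv 1\pmod 4$ and $G=(\mathbb Z/4)^2\oplus(\mathbb Z/2)^2$ there are exactly four homotopy types of $\Omega M$. All four are realized by smooth manifolds.*

For even $n$ we also obtain an explicit local decomposition, formula (4.2).

## 2. Preliminaries

Write $P^m(d)=S^{m-1}\cup_d e^m$, with bottom cell $i$ and pinch map $q$. Write $[d]$ for $d$ times the identity of a suspension, $\iota$ for the identity of $S^n$, and $\hat\phi$ for the adjoint of $\phi$. Homology has $\mathbb F_p$ coefficients unless stated otherwise.

### Loop homology

We have $M\simeq W\cup_f e^{2n+1}$, where $W=\Sigma X$ is a wedge of Moore spaces $P^{n+1}(d)$ and spheres $S^n,S^{n+1}$. The space $V=\tilde H_*(X)$ has a basis $u_j,v_j$ ($1\le j\le k$), with $|u_j|=n-1$ and $|v_j|=n$. Then $H_*(\Omega W)=T(V)$, and the Steenrod operations preserve word length.

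Iterated Samelson products induce iterated brackets in homology. The one qualification is that for $n=2$ the $v_j$ need not be primitive. There may then be further terms, in which some letters $v_j$ are each replaced by two letters $u_j$.

For $g\in\pi_{2n}(W)$, let $h(g)\in T(V)$ be the Hurewicz image of $\hat g$. The standard relation between attaching maps and cup products gives
$$
\omega:=h(f)=\sum a_{jl}[u_j,v_l]+(\text{cubic terms in the }u_j,\text{ only if }n=2).
$$
Here $(a_{jl})$ is, up to sign, the matrix of the nonsingular pairing $H^n(M)\otimes H^{n+1}(M)\to\mathbb F_p$. Put $x=t^{n-1}+t^n$ and $z=t^{2n-1}$.

**Lemma 2.1.** *If $k\geq1$, then $A:=H_*(\Omega M)=T(V)/(\omega)$, with Poincaré series $(1-kx+z)^{-1}$.*

*Proof.* Order words of equal degree lexicographically, with the $v$'s above the $u$'s. The highest word of $\omega$ has the form $v_lu_j$, which does not overlap itself. By Anick [A, §§2–3], an element with this property is strongly free. That is, the quotient has the stated series, and it is the homology of $T(V\oplus\mathbb F_pe)$ with $de=\omega$. This differential algebra is the Adams–Hilton model of $M$. ∎

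### A splitting theorem, and infinite $G$

We use the following result of Beben and Theriault.

**Theorem 2.2** ([BT, Proposition 3.5]). *Let $\Sigma B\to M\to N$ be a homotopy cofibration. If $\Omega M\to\Omega N$ has a right homotopy inverse, then*
$$\Omega M\simeq\Omega N\times\Omega(\Sigma B\vee(\Sigma B\wedge\Omega N)).$$

We recall how this settles infinite $G$. By duality we can write $W=S^n\vee S^{n+1}\vee\Sigma B$ so that the classes dual to the two spheres multiply to a generator. Put $N=M/\Sigma B$. By Lemma 2.1, the words $u^av^b$ form a basis of $H_*(\Omega N)$ at every prime. Hence the composite $\Omega S^n\times\Omega S^{n+1}\to\Omega M\to\Omega N$ is an equivalence. Theorem 2.2 now shows that $G$ determines $\Omega M$, and that $G_{(p)}$ determines $\Omega M_{(p)}$.

### Finite $G$

Collapsing the Moore spaces at primes other than $p$ gives a $p$-local equivalence from $M$ to a member of $\mathcal P_n$ whose group is $G_{(p)}$. If this group is zero, that complex is a sphere.

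**From here through Section 7, $G$ is a $p$-group of exponent $p^r>1$, and we localize at $p$.**

Write $X=\bigvee_{j=1}^k X_j$ with $X_j=P^n(p^{r_j})$ and $r=r_1\ge r_2\ge\cdots$. Put $V_j=\tilde H_*(X_j)$. Such a decomposition determines a basis $y_j$ of $H^{n+1}(M;\mathbb Z)$, and every basis arises in this way. We have $a_{jl}=\pm p^{r_j}\lambda(y_j,y_l)$ mod $p$.

A linking form is an orthogonal sum of forms on free $\mathbb Z/p^s$-modules [W]. So we take $(a_{jl})$ to be block diagonal, with one nonsingular *$s$-block* for each exponent $p^s$. The $r$-block is called the *top block*.

For $p=2$, we have $t_s=1$ exactly when the $s$-block has a nonzero diagonal entry. A nonsingular symmetric matrix over $\mathbb F_2$ is determined up to congruence by its size and by whether its diagonal vanishes. Thus, **if $G\cong G'$ and $t_s(M)=t_s(M')$, we may take the two $s$-blocks to be equal.** For even $n$, skew-symmetry forces the diagonal of the $s$-block to vanish unless $p^s=2$.

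Let $\iota_j:\Sigma X_j\to W$ be the inclusions. The Hilton–Milnor theorem gives
$$
f=\sum_j\iota_jf_j+\sum_{j<l}[\iota_j,\iota_l]f_{jl}+(\text{triple products, only if }n=2).\tag{2.1}
$$
Call the terms other than the $\iota_jf_j$ *mixed*. They come from the groups $\pi_{2n}(\Sigma X_j\wedge X_l)$ and $\pi_{2n}(\Sigma X_j\wedge X_l\wedge X_m)$, which are in the stable range. Groups of the second kind are killed by $p^r$. So are those of the first kind, provided $p^r\ne2$.

## 3. The group $\pi_{2n}$ of a Moore space

For $g\in\pi_{2n}(\Sigma X)$, the Hilton–Hopf invariant $H(g)\in\pi_{2n}(\Sigma X\wedge X)$ is defined by the following identity in $\Sigma X\vee\Sigma X$:
$$
(\iota_1+\iota_2)g=\iota_1g+\iota_2g+[\iota_1,\iota_2]H(g).\tag{3.1}
$$
For $n=2$ there are also triple products on the right. The homomorphism $H$ vanishes on suspensions. The Hurewicz image of $H(g)$ is the quadratic part of $h(g)$. For $n\geq3$, induction on $d$ gives
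$$
[d]\circ g=dg+\tbinom d2[1,1]H(g).\tag{3.2}
$$

In the rest of this section $X=P^n(p^s)$, $P=\Sigma X$ and $Q=\Sigma X\wedge X$. We use the following standard facts.

* The group $\pi_{2n}(Q)$ is stable and consists of suspensions. It is generated by $b\eta$, where $b$ is the bottom cell, and by a class $\delta$ whose Hurewicz image generates $H_{2n}(Q;\mathbb Z)=\mathbb Z/p^s$. We normalize $\delta$ so that $\Sigma(q\wedge1)\delta$ is the bottom cell of $P^{2n+1}(p^s)$.
* If $p^s\ne2$, then $\delta$ has order $p^s$, and $[p^s]=0$ on $P$ for $n\ge3$.
* If $p^s=2$, then $\pi_{2n}(Q)=\mathbb Z/4$ with $2\delta=b\eta$. For $n\geq3$ we have $[2]=i\eta q$ and $[4]=0$ on $P$.

For $g\in\pi_{2n}(P)$, let $a(g)\in\mathbb F_p$ be the coefficient of $[u,v]$ in $h(g)$. Up to sign it is the coefficient of $\delta$ in $H(g)$, reduced mod $p$. In (2.1) we have $a(f_j)=a_{jj}$.

**Lemma 3.1.** *Let $s\le r$ and $p^r\ne2$. If $p$ is odd or $n=2$, then $p^rg=0$. Otherwise*
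$$2^rg=a(g)\,\epsilon_{r,s},\qquad\text{where }\epsilon_{r,s}=2^{r-1}[1,1]\delta.$$

*Proof.* For $n\ge3$, take $d=p^r$ in (3.2).

For $n=2$, the fibre $F$ of $q$ has the form $S^2\cup e^4\cup e^6\cup\cdots$ and is rationally $\Omega S^3$. So $\pi_4(F)$ is finite, and hence is a quotient of $\pi_4(S^2)=\mathbb Z/2$. Since $\pi_4(S^3)=\mathbb Z/2$, the order of $\pi_4(P)$ divides 4. ∎

For odd $n$, let $U=P^{n+1}(2)\cup_{f_0}e^{2n+1}$ be the unit tangent bundle of $S^{n+1}$. It is known [Mu, CW] that $f_0$ has order 8 if $n\equiv1\pmod4$, and order 4 if $n\equiv3\pmod 4$. The orders of the attaching maps of general $S^n$-fibrations over $S^{n+1}$ were determined by Zhu and Pan [ZP]. We derive what we need directly.

**Lemma 3.2.** *Let $p=2$, let $n$ be odd, and let $r\ge2$. Then $\epsilon_{r,s}\ne0$ if and only if $s\in S$. Each $\epsilon_{r,s}$ is a suspension. For $s<r$ it has a desuspension that factors through the bottom cell.*

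*Proof.* If $s<r$, then $2^{r-1}\delta=0$ unless $(r,s)=(2,1)$. In that case
$$\epsilon_{2,1}=i[\iota,\iota]\eta=4f_0.$$
Since $[\iota,\iota]$ is a suspension for odd $n$, the claims for $s<r$ follow.

Let $s=r$ and $d=2^r$. Choose an $S^n$-bundle $N=P\cup_ge^{2n+1}$ over $S^{n+1}$ with Euler number $d$. Then $a(g)=1$, so $\epsilon_{r,r}=dg$. This vanishes exactly when there is a map $S^{2n+1}\to N$ of degree $d$.

A map of degree $m$ projects to a map $S^{2n+1}\to S^{n+1}$ of Hopf invariant $\pm m/d$. So $\epsilon_{r,r}=0$ exactly when the connecting map $\Delta:\pi_{2n+1}(S^{n+1})\to\pi_{2n}(S^n)$ kills an element of Hopf invariant one. By Adams' theorem this requires $n=3$ or $7$.

For $n=3,7$, take $N$ to be the pullback of the Hopf bundle $\nu$ along $[d]$. We have
$$\pi_{2n+1}(S^{n+1})=\mathbb Z_{(2)}\nu\oplus\Sigma\pi_{2n}(S^n).$$
The Whitehead square is $\pm2\nu+\Sigma\nu'$, where $\nu'$ generates $\pi_{2n}(S^n)$. This group is $\mathbb Z/4$ for $n=3$ and $\mathbb Z/8$ for $n=7$. Hence
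$$
\Delta\nu=\pm\tbinom d2\nu',\qquad \Delta\Sigma\gamma=\pm d\gamma.\tag{3.3}
$$
So $\epsilon_{r,r}=0$ exactly when $2^{r-1}\nu'=0$, as claimed.

It remains to desuspend $\epsilon_{r,r}$. For $n\ge5$, the EHP sequence $\pi_{2n-1}(X)\to\pi_{2n}(P)\to\pi_{2n}(Q)$ is exact and its last group is killed by $d$. So $dg$ desuspends.

The remaining case is $n=3$, $d=4$. We first show that $i_*:\pi_6(S^3)\to\pi_6(P)$ is injective. The map $P\to N$ over $S^4$ retracts the fibre $F$ of $q$ onto $S^3$. If $i\gamma=0$, then $\gamma=\partial\alpha$ in $\pi_6(F)$ for some $\alpha\in\pi_7(S^4)$. As $\partial$ is a rational isomorphism, $\alpha$ is torsion. Thus $\gamma=\Delta\alpha=0$ by (3.3).

It follows that $2i\nu'=i\eta^3$ has order two, and by (3.3) it dies in $N$. So it equals $4g$. It is a suspension. ∎

**Lemma 3.3.** *Let $p^s=2$. If $n\ge4$ is even, then $a=0$ and $i[\iota,\iota]\eta=0$. If $n=2$, then $\pi_4(P)=\mathbb Z/4$ and $a\ne0$.*

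*Proof.* Let $n\ge3$. By (3.2),
$$
i\eta qg=2g+[1,1]H(g).\tag{3.4}
$$
Let $\tau$ be the switch map of $X\wedge X$. Then $[1,1]\tau=-[1,1]$, and bilinearity gives $H([1,1]y)=(1-\tau)y$. The left side of (3.4) is a suspension. Applying $H$ therefore gives $\tau H(g)=-H(g)$ in $\mathbb Z/4$.

For odd $n$, taking $g=f_0$ shows that $\tau=-1$ on $\pi_{2n}(Q)$. Suspending $X$ changes the sign of $\tau$ on this stable group, so $\tau=1$ for even $n$. In that case $2H(g)=0$, so $a(g)=0$. Also $i[\iota,\iota]\eta=2[1,1]\delta=0$.

For $n=2$, the attaching map of the Wu manifold $SU(3)/SO(3)$ has $a\neq0$, so its Hopf invariant has order 4. We saw in Lemma 3.1 that $|\pi_4(P)|\le4$. ∎

From now on $Q$ and $\delta$ refer to the top exponent $s=r$. Call an element of $\pi_{2n}(Z)$ *removable* if it equals $\phi\delta$ for some $\phi:Q\to Z$.

Removable elements form a subgroup, because $\delta$ is a suspension. An element killed by $p^r$ extends over $P^{2n+1}(p^r)$, so it is removable. If $p^r=2$, then $\delta$ generates $\pi_{2n}(\Sigma X_j\wedge X_l)$. Hence **all mixed terms of (2.1) are removable.**

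**Lemma 3.4.** *Let $g\in\pi_{2n}(P^{n+1}(p^r))$ satisfy $a(g)=0$. Then $g=\phi\delta$ for a map $\phi$ such that $\hat\phi_*$ sends reduced homology into the span of the words of length at least 3.*

*Proof.* It suffices to arrange the homology condition in degrees below $2n$. Indeed, the top class goes to $cv^2$ plus longer words. The $r$-th Bockstein of this element has quadratic part $c(uv\pm vu)$, which forces $c=0$.

If $p^rg=0$, extend $g$ over $P^{2n+1}(p^r)$ and precompose with $\Sigma(q\wedge 1)$. Below degree $2n$ the image is spanned by $h(g)$, which has no quadratic part. By Lemmas 3.1 and 3.3, only the case $p^r=2$, $n\ge3$ remains.

In that case the relation $2\delta=b\eta$ gives an equivalence
$$(P^{2n}(2)\vee S^{2n})\cup_{i\eta-2}e^{2n+1}\to Q$$
that restricts to $\delta$ on $S^{2n}$. So it is enough to find a map $\chi:P^{2n}(2)\to P$ with $\hat\chi_*=0$ and $\chi i\eta=2g$.

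The class $qg\in\pi_{2n}(S^{n+1})$ is stable and killed by 2. Write $qg=\Sigma\alpha$. The Hopf invariant of $\alpha$ is even, since elements of odd Hopf invariant on $S^4$ and $S^8$ have stable orders 8 and 16. Subtracting a multiple of $[\iota,\iota]$, we make the Hopf invariant zero. Then $\alpha=\Sigma\alpha'$.

The two factorizations of $\eta_2\wedge\alpha'$ show that $\Sigma(\eta\circ qg)=\Sigma(\alpha\eta)$. The kernel of suspension on $\pi_{2n}(S^n)$ is generated by $[\iota,\iota]\eta$, and $H(g)\in\{0,b\eta\}$. So (3.4) gives
$$2g=i\beta\eta,\qquad \beta\in\{\alpha,\ \alpha+[\iota,\iota]\}.$$

Suppose $n$ is even. By Lemma 3.3 we may take $\beta=\alpha$. The class $2\alpha$ is a multiple of $[\iota,\iota]$ with zero Hopf invariant, so $2\alpha=0$. Let $\chi$ be an extension $P^{2n}(2)\to S^n$ of $\alpha$, followed by $i$. Then $\hat\chi_*=0$, since $\alpha$ is a suspension and $H_{2n-1}(\Omega S^n)=0$.

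Suppose $n$ is odd. Then $\beta$ is a suspension, so $2i\beta=0$, and $i\beta$ has an extension $\chi$. The map $\hat\chi_*$ kills the bottom class. It therefore sends the top class to an element killed by $Sq^1_*$, that is, to $0$ or $[u,v]$. In the second case, alter $\chi$ on its top cell by $f_0$. ∎

## 4. Top block of size at least two

Let $W^\flat=\bigvee_{j\ge2}\Sigma X_j$, and let $f^\flat$ be the projection of $f$ to $W^\flat$. Write $\delta=\Sigma\delta_0$, and put
$$R=(X_1\wedge X_1)\cup_{\delta_0}e^{2n},\qquad D=(W^\flat\vee Q)\cup_{f^\flat+\delta}e^{2n+1}.$$
The next result is a topological form of Lazard elimination. It extends the decomposition in [T, §7] to general attaching maps and to $p=2$.

**Theorem 4.1.** *Suppose $r_1=r_2$, $a_{11}=0$ and $a_{12}\ne0$. Then*
$$
\Omega M\simeq\Omega\Big(D\vee\bigvee_{m\ge1}\Sigma X_1^{\wedge m}\wedge(R\vee X_3\vee\dots\vee X_k)\Big)\times\Omega\Sigma X_1.\tag{4.1}
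$$

*Proof.* Identify $Q$ with $\Sigma X_1\wedge X_2$. Give the letters of $V_1$ weight 2, those of $V_2$ weight 3, and all other letters weight 4.

*The map on $D$.* We claim that $f=f^\flat+\phi\delta$ for a map $\phi:Q\to W$ satisfying
$$\hat\phi_*(y\otimes y')=c[y,y']+(\text{terms of weight}\ge6),\qquad c\ne0.$$

We treat separately the terms of (2.1) that involve the index 1, and add the resulting maps.

* For $f_1$, use Lemma 3.4.
* Write $f_{12}=c\delta+c'b\eta$. Here $c$ is a unit, because $a_{12}\ne0$. The class $b\eta$ is removable through a map $Q\to P^{2n+1}(p^r)\to S^{2n-1}\to Q$, which is zero in homology.
* The other mixed terms are removable through their Whitehead products. They contribute only weights $\geq 6$.

This proves the claim. So the inclusion of $W^\flat$ and the map $\phi$ extend to a map $D\to M$.

Let $\omega_0$ be the image of the Hurewicz class of $\delta_0$ under the bracket $V_1\otimes V_2\to T(V)$. The claim also shows that $\omega=c\omega_0+(\text{terms of weight}\ge6)$.

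*The remaining maps.* On $\Sigma X_1^{\wedge m}\wedge X_j$, for $j\ge3$, use the Whitehead product $[\iota_1,[\iota_1,\dots,[\iota_1,\iota_j]\dots]]$.

Since $\dim Q=2n+1$, a generator of $H^{2n}(Q;\mathbb Z)$ is induced by a map $e:Q\to S^{2n}$. In homology $e$ is nonzero on both $u\otimes v$ and $v\otimes u$. So the composite
$$\Sigma X_1\wedge S^{2n-1}\xrightarrow{1\wedge\delta_0}\Sigma X_1\wedge X_1\wedge X_2\xrightarrow{e\wedge1}S^{2n}\wedge X_2$$
is an equivalence. Hence the quotient map $\Sigma X_1^{\wedge(m+1)}\wedge X_2\to\Sigma X_1^{\wedge m}\wedge R$ has a section for every $m\ge1$. Follow this section by the iterated Whitehead product.

Looping and multiplying gives a map $\Phi$ from the right side of (4.1) to $\Omega M$.

*Surjectivity in homology.* Give $A$ the decreasing filtration by weight. It is finite in each degree, and the associated graded algebra is a quotient of $A^0=T(V)/(\omega_0)$.

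In $A^0$, the leading terms of the classes just constructed span all the spaces $\operatorname{ad}(V_1)^m(V_j)$ with $m\ge0$ and $j\ge2$. For $j=2$ this holds because the summand omitted by the section maps to brackets with $\omega_0$, which vanish.

The subalgebra $K$ generated by these spaces is stable under $\operatorname{ad}(V_1)$. So $K\cdot T(V_1)$ is a left ideal containing 1, and it equals $A^0$. Therefore $\Phi_*$ is onto.

*Counting.* In the Adams–Hilton model of $D$, the differential of the last generator has nonzero linear part. So $H_*(\Omega D)$ is a tensor algebra whose generators have series $(k-1)x+x^2-z$. The reciprocal of the Poincaré series of the source of $\Phi$ is therefore
$$(1-x)\Big(1-(k-1)x-(x^2-z)-\frac{x}{1-x}\big(x^2-z+(k-2)x\big)\Big)=1-kx+z.$$
By Lemma 2.1, $\Phi_*$ is an isomorphism, so $\Phi$ is an equivalence. ∎

**Corollary 4.2.** *Suppose that $p=2$ or $n$ is even, and that the top block has size at least two. Suppose that $G\cong G'$ and $t_s(M)=t_s(M')$ for all $s\in S$. Then $\Omega M\simeq\Omega M'$.*

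*Proof.* The top block has a nonzero isotropic vector. So we can choose bases with $a_{11}=0\neq a_{12}$ for both complexes, and with equal $s$-blocks for $s\in S$.

We check that $f'^\flat-f^\flat$ is removable. Its mixed terms are removable. If $p^r=2$, then each $f_j'-f_j$ is removable by Lemma 3.4. If $p^r\ne2$, then each $f_j'-f_j$ is killed by $p^r$, by Lemmas 3.1–3.3 and, for even $n$, skew-symmetry.

Write $f'^\flat-f^\flat=\psi\delta$. Consider the self-equivalence of $W^\flat\vee Q$ that is the identity on $W^\flat$ and $\psi+1_Q$ on $Q$. It carries $f^\flat+\delta$ to $f'^\flat+\delta$. So $D\simeq D'$, and Theorem 4.1 applies. ∎

If $n\ge4$ is even, or if $n=2$ and $p^r\ne2$, the same argument shows that $f^\flat$ itself is removable. Then $D\simeq W^\flat\vee\Sigma R$, and $p$-locally
$$
\Omega M\simeq\Omega P^{n+1}(p^r)\times\Omega\Sigma\Big(X_2\vee\bigvee_{m\ge0}X_1^{\wedge m}\wedge(R\vee X_3\vee\dots\vee X_k)\Big).\tag{4.2}
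$$

## 5. Top block of size one and exponent at least four

In this section $p=2$, $n$ is odd, $r\ge2$, and $r_j<r$ for $j\ge2$. By Lemma 3.1,
$$\epsilon:=2^rf=\sum_j a_{jj}\,\iota_j\epsilon_{r,r_j}.\tag{5.1}$$
By Lemma 3.2, $\epsilon=\Sigma g$ with $g=\sum g_j$, where $g_1$ factors through $X_1$ and the other $g_j$ factor through bottom cells. Put
$$Y=X\cup_ge^{2n},\qquad C=\Sigma Y=W\cup_\epsilon e^{2n+1}.$$

There is a map $\kappa:C\to M$ that extends the inclusion of $W$ and has degree $2^r$ on the top cell. When $\epsilon=0$, this is the analogue of the map $W\vee S^{2n+1}\to M$ used at odd primes in [HT]. We will show that $\Omega\kappa$ has a section, whether or not $\epsilon$ vanishes.

Write $\tilde H_*(Y)=V\oplus\mathbb F_2w$ and $Y_0=X\vee S^{2n}$.

**Lemma 5.1.** *For $m\ge2$ there is a map $\Sigma Y_0^{\wedge m}\to\Sigma Y^{\wedge m}$ inducing the identity of $(V\oplus\mathbb F_2w)^{\otimes m}$.*

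*Proof.* By (3.2), $\epsilon=[1,1]\circ 2y$ for some $y$. Thus $\Sigma\epsilon=0$, which gives a map $\Sigma^2Y_0\to\Sigma^2Y$ inducing the identity. Since $Y_0$ is a suspension, induction reduces the lemma to $m=2$. The same map handles every wedge summand of $\Sigma Y_0\wedge Y_0$ except the top sphere.

It remains to show that $w\otimes w$ is spherical in $\Sigma Y\wedge Y$. This space is the cofibre of $\epsilon\wedge1_Y$, and the top cell of $S^{2n+1}\wedge Y$ splits off. So it suffices to show that $\epsilon\wedge1_Y$ is null.

Smashing loops with a point of $Y$ commutes with loop multiplication, and hence with commutators. So $[1,1]\wedge1_Y$ factors as
$$\Sigma X\wedge X\wedge Y\xrightarrow{1\wedge\bar\Delta}\Sigma(X\wedge Y)\wedge(X\wedge Y)\xrightarrow{[1,1]}\Sigma X\wedge Y,$$
where $\bar\Delta$ is the reduced diagonal of $Y$. Therefore $\epsilon\wedge1_Y$ factors through $2\Sigma^{2n}\bar\Delta$.

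Since $X$ is a suspension, $\bar\Delta$ is the pinch map to $S^{2n}$ followed by the Berstein–Hilton Hopf invariant of $g$ in $\pi_{2n}(X\wedge X)$ [BH]. This invariant is additive, and it is natural for suspension maps. So stably it is a sum of classes coming from $\pi_{2n}^s(S^{2n-2})=\mathbb Z/2$ and from
$$\pi_{2n}^s(X_1\wedge X_1)=\pi_{2n}^s\big(P^{2n}(2^r)\vee P^{2n-1}(2^r)\big)=(\mathbb Z/2)^3.$$
Hence $2\Sigma^{2n}\bar\Delta=0$. ∎

**Proposition 5.2.** *Suppose $k=1$ or $n\ge5$. For any $\kappa$ as above, the kernel of $(\Omega\kappa)_*:T(V\oplus\mathbb F_2w)\to A$ is the ideal $(\omega,\,w-v_1^2)$, and $\Omega\kappa$ has a right homotopy inverse.*

*Proof.* In the integral Adams–Hilton model of $M$,
$$dv_j=2^{r_j}u_j,\qquad de=\sum(\alpha_{jl}u_jv_l+\alpha'_{jl}v_ju_l),$$
with $\alpha_{11}$ odd. The image of $w$ is represented by a cycle $\pm2^re+\sum c_{jl}v_jv_l$, plus a multiple of $u_1^3$ if $n=3$. The cycle condition gives
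$$2^{r_j}c_{jl}=\pm2^r\alpha_{jl},\qquad 2^{r_l}c_{jl}=\pm2^r\alpha'_{jl}.$$
So $c_{11}$ is odd and all other $c_{jl}$ are even. The term $u_1^3$ cannot occur mod 2, since its reduced coproduct does not lie in $V\otimes V$. Thus $w\mapsto v_1^2$, which identifies the kernel.

Let $\mathcal B_0$ consist of the words $w^b$ and $u_1^ayw^b$, with $a,b\ge0$ and $y\in\{u_1,v_1\}$. Let $\mathcal B$ consist of the words
$$b_0y_1b_1\cdots y_lb_l,\qquad l\ge0,\quad b_m\in\mathcal B_0,\quad y_m\in\{u_j,v_j:j\ge2\}.$$

Let $I\subset A$ be the ideal generated by the $V_j$ with $j\ge2$. The set $\mathcal B_0$ maps to a basis of $A/I=\mathbb F_2[u_1,v_1]$, so it has series $(1-x+z)^{-1}$. Filtering by powers of $I$ shows that $\mathcal B$ spans $A$. The series of $\mathcal B$ is $(1-x+z-(k-1)x)^{-1}$, so it is a basis by Lemma 2.1.

The words of length one in $\mathcal B$ form a basis of $\tilde H_*(Y)$. For $m\ge2$, the words of length $m$ are realized by a map $Z_m\to Y_0^{\wedge m}$, where $Z_m$ is a wedge of smash products. Namely, use $S^{2n}$ for each $w$, use $S^{n-1}$ for each letter of a prefix $u_1^a$, and use $X_j$ for each choice between $u_j$ and $v_j$.

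Lemma 5.1 and the James splitting now give a map
$$\Sigma Y\vee\bigvee_{m\ge2}\Sigma Z_m\longrightarrow\bigvee_{m\ge1}\Sigma Y^{\wedge m}\simeq\Sigma\Omega C$$
whose composite with $\Sigma\Omega\kappa$ is a homology isomorphism. So $\Sigma\Omega\kappa$ has a right inverse $\sigma$. Then
$$\kappa\circ ev\circ\sigma=ev\circ\Sigma\Omega\kappa\circ\sigma\simeq ev:\Sigma\Omega M\to M.$$
The adjoint of $ev\circ\sigma$ is therefore a right inverse of $\Omega\kappa$. ∎

**Corollary 5.3.** *Under the assumptions of this section, if $G\cong G'$ and $t_s(M)=t_s(M')$ for all $s\in S$, then $\Omega M\simeq\Omega M'$.*

*Proof.* Suppose first that $k=1$, or that $r=2$ and $n\equiv1\pmod4$. Then we can make all blocks equal, so $\omega=\omega'$. By (5.1), the same $Y$ serves for both complexes. The surjections $(\Omega\kappa)_*$ and $(\Omega\kappa')_*$ have the same kernel. So a section of $\Omega\kappa$, followed by $\Omega\kappa'$, is a homology isomorphism $\Omega M\to\Omega M'$.

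In all other cases $\epsilon=\iota_1\epsilon_{r,r}$, by Lemma 3.2. Put $N=M/W^\flat$, a Poincaré complex with group $\mathbb Z/2^r$. The composite
$$\Sigma X_1\cup_{\epsilon_{r,r}}e^{2n+1}\to M\to N$$
is a choice of $\kappa$ for $N$. By Proposition 5.2, $\Omega M\to\Omega N$ has a right inverse. By Theorem 2.2, $\Omega M$ is determined by $W^\flat$ and $\Omega N$. Finally, $\Omega N\simeq\Omega N'$ by the first case. ∎

## 6. The group $\mathbb Z/2$

**Proposition 6.1.** *If $n$ is odd, $G=\mathbb Z/2$ and $M$ is not exceptional, then $\Omega M\simeq\Omega U$.*

*Proof.* Put $P=P^{n+1}(2)$. The hypothesis gives $qf=0$.

For $n=3,7$, let $N$ be the pullback of the Hopf bundle along $[2]$. Formula (3.3), which also holds for $d=2$, shows that $\Delta$ is onto. So $\pi_{2n}(N)\to\pi_{2n}(S^{n+1})$ is injective, and $f$ dies in $N$. Since $a(f)=1$, the class $f$ is an odd multiple of the attaching map of $N$. Thus $M\simeq N$, and likewise $U\simeq N$. From now on let $n\ne3,7$.

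*Step 1: the form of $f$.* The exact sequence of $S^n\to U\to S^{n+1}$ shows that $f=cf_0+i\gamma$ with $\gamma\in\pi_{2n}(S^n)$. Since $a(f)=1$, the coefficient $c$ is odd.

We use three classical facts; see [GM, §2] and [J].

* On $S^m$, $[\iota_m,\eta]=0$ exactly when $m\equiv3\pmod4$ or $m=2,6$.
* On $S^m$, $[\iota_m,\eta^2]=0$ exactly when $m\equiv2,3\pmod4$ or $m=5$.
* For $n\equiv1\pmod4$, $[\iota,\iota]$ is a suspension but not a double suspension.

By the first fact and the EHP sequence, $\gamma$ is a suspension. If $n\equiv3\pmod4$, the second fact shows that it is a double suspension.

If $n\equiv1\pmod4$, the third fact shows that $[\iota,\iota]\eta$ has a desuspension with Hopf invariant $\eta^2$. So $\gamma$ or $\gamma+[\iota,\iota]\eta$ is a double suspension. Recall that $i[\iota,\iota]\eta=4f_0$.

After multiplying $f$ by a unit, we may therefore assume that
$$f=f_0+i\gamma,\qquad\gamma=\Sigma^2\gamma''.$$
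In particular $2i\gamma=0$.

*Step 2: a fibration with fibre $U$.* Write $X=S^{n-2}\wedge P^2(2)$. Put $\psi_0=\gamma''\wedge1:\Sigma^nX\to X$ and $\psi=\Sigma\psi_0$. Let $j:P\to U$ be the inclusion.

Regard $j\psi$ as an element of $\pi_n(\mathrm{Map}_*(P,U),j)$, by translation in this group-like space. We claim that it lifts to $\pi_n(\mathrm{Map}_*(U,U),1)$. The obstruction is its image under $f_0^*$ in $\pi_{3n}(U)$. Applying (3.1) to the family of maps, this image is
$$j\psi\circ\Sigma^nf_0\ \pm\ j[1,1]\circ\Sigma(\psi_0\wedge1)\circ\Sigma^nH(f_0).$$
This is the formula of Barcus and Barratt [BB].

The first term vanishes because $U$ is stably parallelizable, so that $f_0$ is stably trivial. The group $\pi_{3n}(Q)$ is stable, so the second term equals $\pm j[1,1]H(f_0)\circ\Sigma^n\gamma$. By (3.4), $[1,1]H(f_0)=-2f_0$, which dies in $U$. This proves the claim.

Use the lift as a clutching function. It gives a fibration $U\to E\to S^{n+1}$ with a section $\sigma$. On the bottom cell of $U$ the clutching function is $\pm ji\gamma$. So the usual relation for a fibration with section over a sphere gives $[\sigma,ji]=\pm ji\gamma$ in $\pi_{2n}(E)$; compare [JW].

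By (3.1),
$$(\sigma q+j)f=\sigma qf+jf+[\sigma,j]\circ\Sigma(q\wedge1)H(f)=ji\gamma+[\sigma,ji]=0.$$
So $\sigma q+j$ extends to a map $M\to E$. Since $\Omega E\simeq\Omega U\times\Omega S^{n+1}$, we obtain a map $\theta:\Omega M\to\Omega U$ that is an isomorphism on $H_{n-1}$.

*Step 3: $\theta$ is an equivalence.* Both spaces have homology $\mathbb F_2[u,v]$, primitively generated, with $Sq^1_*v=u$. The cohomology is an exterior algebra on classes $x_m,y_m$ dual to $u^{2^m},v^{2^m}$, and
$$|x_0|<|y_0|<|x_1|<|y_1|<\cdots.$$
Let $B_m$ be the subalgebra generated by the classes of degree less than $|x_m|$. For $m\ge1$, degree considerations show that $B_m$ is closed under $Sq^1$ and contains $Sq^1x_m$.

We show by induction that $\theta^*$ is an automorphism of $B_m$. This holds for $m=1$, since $Sq^1x_0=y_0$. Assume it for $m$, and suppose that $\theta^*x_m\in B_m$. Then $\theta^*(x_m+b)=0$ for some $b\in B_m$. Hence
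$$Sq^1(x_m+b)\in B_m\cap\ker\theta^*=0.$$
But $x_m+b$ pairs nontrivially with the primitive class $u^{2^m}=Sq^1_*(u^{2^m-1}v)$, a contradiction.

So $\theta^*x_m$ is indecomposable. Since $Sq^{2^m}_*v^{2^m}=u^{2^m}$, the class $\theta^*y_m$ is indecomposable too. This completes the induction. ∎

## 7. The parities are invariants of the loop space

**Proposition 7.1.** *Let $p=2$. For $s\in S$, the 2-local homotopy type of $\Omega M$ determines $t_s(M)$.*

*Proof.* **The case $r=1$.** Consider the following subspaces of $A_{2n-2}$:
$$L_1=Sq^1_*(\text{primitives of }A_{2n-1}),\qquad L_2=Sq^2_*\big(\ker(Sq^1_*:A_{2n}\to A_{2n-1})\big).$$
Both are defined by the homotopy type of $\Omega M$, without using its multiplication.

The quadratic part of a primitive of degree $2n-1$ is a combination of the $[u_j,v_l]$. Each such bracket occurs, through the Samelson product $S^{n-1}\wedge X_l\to\Omega M$. So $L_1$ is spanned by the elements $u_ju_l+u_lu_j$.

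Suppose a class of degree $2n$ with quadratic part $\sum c_{jl}v_jv_l$ is killed by $Sq^1_*$. Then $\sum c_{jl}(u_jv_l+v_ju_l)$ is a multiple of the quadratic part of $\omega$. Hence $(c_{jl})$ is $0$ or $(a_{jl})$. Both occur, since any cubic term of $\omega$ is $Sq^1_*$ of a cubic term. So $L_2$ is spanned by $\sum a_{jl}u_ju_l$.

Therefore $t_1(M)=0$ if and only if $L_2\subset L_1$.

**The case $r\ge2$.** If $n$ is even, then $S=\{r\}$ and $t_r=0$ always. Let $n$ be odd. We claim that $t_s(M)=1$ if and only if there are maps
$$j:X\to\Omega M,\qquad g:S^{2n-1}\to X,\qquad\rho:\Sigma X\to P^{n+1}(2^s)$$
such that $j$ is an isomorphism on $\pi_{n-1}$, $jg\simeq*$, and $\rho\circ\Sigma g\not\simeq*$. This condition depends only on the homotopy type of $\Omega M$.

The adjoint of any such $j$ presents $M$ as $\Sigma X\cup_fe^{2n+1}$ for some $f$. Then $jg\simeq*$ means that $\Sigma g$ is a multiple of $f$.

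If $mf$ is a suspension, then $mH(f)=0$. The integral Hurewicz image of $H(f)$ has order $2^r$, so $2^r$ divides $m$. Conversely, $2^rf$ is a suspension by Lemmas 3.1 and 3.2.

So the condition says that $2^r\rho f=a(\rho f)\epsilon_{r,s}$ is nonzero for some $\rho$. Since $s\in S$, Lemma 3.2 shows that this means $a(\rho f)\ne0$.

Finally, $a(\rho f)=2^s\lambda(y,y)$ mod 2, where $y$ is the pullback under $\rho$ of the generator of $H^{n+1}(P^{n+1}(2^s);\mathbb Z)$. Every $y$ with $2^sy=0$ arises in this way. This proves the claim. ∎

## 8. Proofs of the main results

**Proof of Theorem A.** Necessity follows from $\pi_{n-1}(\Omega M)=G$ and Proposition 7.1. Sufficiency for infinite $G$ was shown in Section 2.

Let $G$ be finite, and let $p$ divide $|G|$. A $p$-local equivalence $\Omega M\simeq\Omega M'$ comes from the following cases.

| Case | Source |
|---|---|
| $p$ odd, $n$ odd | [BW], [HT, Theorem 1.1] |
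| $p$ odd, $n$ even (the top block has even size) | Corollary 4.2 |
| $p=2$, top block of size $\ge2$ | Corollary 4.2 |
| $p=2$, top block of size 1, $n$ odd, $r\ge2$ | Corollary 5.3 |
| $p=2$, top block of size 1, $n$ odd, $r=1$ | Proposition 6.1 |

The only other case is $p=2$, $n$ even, with top block of size one. Then $a_{11}\ne0$, which forces $r=1$, and then $n=2$ by Lemma 3.3. So $f$ generates $\pi_4(P^3(2))$, and $M$ itself is 2-locally unique.

This proves part 1. For part 2 we assemble the local equivalences.

Let $T$ be the set of primes dividing $|G|$. The space $\Omega M$ is the homotopy fibre product, over $\Omega M_{\mathbb Q}=K(\mathbb Q,2n)$, of $\Omega M[1/T]$ and the spaces $\Omega M_{(p)}$ for $p\in T$. The same holds for $M'$. Identify the two rationalizations using the equivalences
$$\Omega M[1/T]\simeq\Omega S^{2n+1}[1/T]\simeq\Omega M'[1/T].$$

For $p\in T$, the $p$-local equivalence then has a rational degree $c_p\in\mathbb Q^\times$. Put $c=\prod_{p\in T}p^{\operatorname{ord}_p(c_p)}$. Then $c$ is a unit of $\mathbb Z[1/T]$, and $c/c_p$ is a unit of $\mathbb Z_{(p)}$.

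On a localized loop space, power maps and their homotopy inverses realize multiplication by any unit on homotopy groups. So we can adjust all the local equivalences to have degree $c$. They are then compatible over $K(\mathbb Q,2n)$, and they induce an equivalence $\Omega M\simeq\Omega M'$. ∎

**Proof of Corollary B.** For even $n$ no complex is exceptional, and $t_s=0$ for $s\ge2$. For even $n\ge4$ we also have $t_1=0$, by Lemma 3.3. This gives parts 1 and 2. Part 3 holds because smooth 7-manifolds in $\mathcal P_3$ are not exceptional.

For part 4, we have $S=\{1,2\}$. For odd $n$, every even symmetric integer matrix is the intersection matrix of a parallelizable $(2n+2)$-dimensional handlebody with handles of index $n+1$. If the determinant is nonzero, the boundary lies in $\mathcal P_n$, and the matrix presents its linking form. Take the orthogonal sum, over $d=2,4$, of one of
$$\begin{pmatrix}d&0\\0&d\end{pmatrix},\qquad\begin{pmatrix}0&d\\d&0\end{pmatrix}.$$
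These choices realize all four values of $(t_1,t_2)$. ∎
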